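# Monotonicity of the speed in a partially random environment, down to three deterministic dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holmes and Sun proved that the speed of a random walk in a partially random environment is strictly increasing along certain special one-parameter families of laws. They require that the deterministic part of the walk be used with probability close to one and, if it is centred, that it have at least seven dimensions. They expected monotonicity under stochastic domination whenever the horizontal jump probabilities are independent of the others.

We prove this expectation in the perturbative regime with only three deterministic dimensions, where cut times are unavailable. We show that it is false outside the perturbative regime. With five deterministic dimensions we prove an explicit comparison inequality for arbitrary laws, which contains the Holmes–Sun theorem and needs no independence.

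## 1. Introduction

### The model

Let $d=d_0+d_1$ and let $\pi:\mathbb Z^{d_0}\times\mathbb Z^{d_1}\to\mathbb Z^{d_1}$ be the projection. Fix a finitely supported probability $q$ on $\mathbb Z^{d_1}\cong\{0\}\times\mathbb Z^{d_1}$ with $q(0)=0$. Put $\mathcal E=\{\pm e_1,\dots,\pm e_{d_0}\}$, and write $|\cdot|$ for the $\ell^1$ norm. For $0<\varepsilon<1$ set
$$\delta=1-\varepsilon,\qquad \Xi=\{\zeta\in[0,1]^{\mathcal E}:|\zeta|\le\varepsilon\},\qquad \omega_\zeta=\zeta+(1-|\zeta|)q .$$

The environment $(\xi_z)_{z\in\mathbb Z^d}$ is i.i.d. with law $\mu$ on $\Xi$. From $z$ the walk $X$ takes a step with law $\omega_{\xi_z}$. No ellipticity is assumed. This is the model of [HS], which extends that of [BSZ].

Let $v(\mu)$ be the first coordinate of the almost sure limit of $X_n/n$, and let $h(\zeta)=\zeta(e_1)-\zeta(-e_1)$ be the local drift. For two laws $\mu,\mu'$ put
$$D=\int h\,d\mu'-\int h\,d\mu,\qquad \mathrm{Err}=|v(\mu')-v(\mu)-D| .$$
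Thus $\mathrm{Err}<D$ implies $v(\mu)<v(\mu')$. Finally, let
$$G=\sum_{k\ge0}q^{*k},\qquad g=G(0)=\max G,\qquad B=\sup_y\,(G*G)(y).$$

We consider three kinds of comparison.

**(M) Monotone pairs.** There is a coupling $(\zeta,\zeta')$ of $\mu,\mu'$ with $\zeta'(e_1)\ge\zeta(e_1)$, $\zeta'(-e_1)\le\zeta(-e_1)$, and all other coordinates equal. Then $|\zeta'-\zeta|=h(\zeta')-h(\zeta)$, so $D>0$ unless $\mu=\mu'$.

**(I) Independent monotone pairs.** Under both laws, $\zeta(e_1)+\zeta(-e_1)$ equals the same constant $\kappa_0$, and $\zeta(e_1)$ is independent of $(\zeta(e))_{e\ne\pm e_1}$. The latter vector has the same law under $\mu$ and $\mu'$, while $\zeta(e_1)$ is stochastically larger under $\mu'$. This is a special case of (M).

**(F) Holmes–Sun families** $(\mu_\beta)_{0\le\beta\le1}$. Let $\mathcal V=\{\pm e_1,\dots,\pm e_{d_*}\}$ with $1\le d_*\le d_0$. The restriction $\zeta|_{\mathcal V}$ has constant mass $\gamma\le\varepsilon$ and is independent of the other coordinates, whose law is fixed. It equals $\nu_1$ with probability $\kappa(1-\beta)$ and $\nu_2$ with probability $\kappa\beta$. Here $0<\kappa\le1$, the kernels $\nu_1,\nu_2$ have disjoint supports, and $\rho=h(\nu_2)-h(\nu_1)>0$. Otherwise $\zeta|_{\mathcal V}$ has a fixed law and vanishes on both supports and on $\pm e_1$. For the pair $(\mu_\beta,\mu_{\beta'})$ we have $D=\kappa\rho(\beta'-\beta)$.

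### Previous results

Holmes and Sun [HS, Theorem 1.2] proved that $v(\mu_\beta)$ is continuous and strictly increasing in (F) for nearest-neighbour $q$ and small $\varepsilon$. They assume $g<2$ and either $\sup G^{*4}<\infty$ or $\sup q^{*n}=O(n^{-a})$ with $a>3$. For centred $q$ these alternatives require $d_1\ge9$ and $d_1\ge7$ respectively. In [HS, §1.2] they state the expectation that monotonicity holds in (I), for symmetric $q$ and constant $|\zeta|$. They note that coupling proves this when $d_0=1$.

Holmes and Salisbury [HSa1] proved non-strict monotonicity for all two-valued environments, and showed that it can fail for three-valued ones. Pham [P] proved monotonicity under stochastic domination for excited walks with random cookies, with one random coordinate and at least nine deterministic ones. I know of no earlier result for general laws in (I) or (M) when $d_0\ge2$.

The velocity is deterministic if the $q$-walk has cut times, in particular if $q$ has non-zero mean or its support spans at least five dimensions ([BSZ]; [HS, Theorem 1.1]). It is also deterministic for nearest-neighbour laws supported on a line segment [HSa2]. For elliptic nearest-neighbour laws, the same conclusion follows from the zero–one law announced in [O].

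### New results

**Theorem 1.** *Suppose $B<\infty$ and $\varepsilon B\le1/4$. Let $(\zeta,\zeta')$ be any coupling of any two laws $\mu,\mu'$ on $\Xi$, and let $\Omega$ be the oscillation of $h$ on $\operatorname{supp}\mu$. Then*
$$\mathrm{Err}\le 2\varepsilon g\,\mathbb E|h(\zeta')-h(\zeta)|+15\,gB\,\Omega\;\mathbb E|\omega_{\zeta'}-\omega_\zeta| .\tag{1}$$
*In particular, $\mathrm{Err}\le62\,gB\varepsilon D$ for every pair in (M), and for every pair $\beta<\beta'$ in (F). So the speed is strictly monotone in both settings when $\varepsilon<1/(62gB)$.*

For centred $q$, the condition $B<\infty$ means that the support spans at least five dimensions. Theorem 1 contains [HS, Theorem 1.2], with an explicit threshold that does not depend on $d_0$.

The main result goes below the dimension needed for cut times.

**Theorem 2.** *Suppose the support of $q$ spans a vector space of dimension at least three. There are $\varepsilon_0>0$ and $C<\infty$, depending only on $q$ and $d_0$, such that the following hold for $\varepsilon\le\varepsilon_0$.*

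*(a) For every $\mu$, $X_n/n$ converges almost surely to a deterministic vector. This vector is continuous in $\mu$ for the weak topology.*

*(b) For every pair in (I), $\mathrm{Err}\le C\sqrt\varepsilon\,D\le D/2$. In particular $v(\mu)<v(\mu')$ unless $\mu=\mu'$.*

*(c) If $\mathbb E\zeta(e),\mathbb E\zeta'(e)\ge\lambda>0$ for all $e\in\mathcal E$, then $\mathrm{Err}\le C\varepsilon\lambda^{-1/2}\,\mathbb E|\zeta'-\zeta|$ for every coupling. Hence strict monotonicity holds in (M) if $\lambda>C^2\varepsilon^2$.*

*(d) In (F) with $\kappa=1$, $\mathrm{Err}\le C\sqrt\varepsilon\,D$ for all $0\le\beta<\beta'\le1$. For general $\kappa$, $\mathrm{Err}\le C\sqrt{\varepsilon/\beta_0}\,D$ whenever $0<\beta_0\le\beta<\beta'\le1-\beta_0$.*

Some restriction on $\varepsilon$ is necessary.

**Theorem 3.** *Let $d_0\ge3$ and let $q$ be transient. For every $\varepsilon$ sufficiently close to $1$ there is a pair in (I), with $|\zeta|=|\zeta'|=\varepsilon$ almost surely, such that $v(\mu')<v(\mu)$.*

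So the expectation of [HS] is true for small $\varepsilon$ and false in general. For centred $q$ in three or four dimensions, I do not settle the pairs in (M) outside (b) and (c), or the two end intervals of length $O(\varepsilon)$ in (F) when $\kappa<1$.

**Sources of the methods.** Theorem 1 uses a resummed form of the expansion of van der Hofstad and Holmes [HH]. Theorem 2 combines an Efron–Stein bound on the corrector, as in quantitative homogenization [GO], with the dyadic resolvent decomposition of Maxwell and Woodroofe [MW]. For the role of subdiffusive quenched means, see [RS]. The one-site decomposition (3) is Kalikow's device [K]. Finite traps like those in Section 6 appear in [HS, HSa1].

## 2. Preliminaries

Throughout, $q$ is transient. We write $P$ for the transition operator, $\mathbf P_x,\mathbf E_x$ for the walk in a fixed environment, and $\mathbb E$ for the average over environments. The hitting time of a site or set is $\tau_\bullet$, with time $0$ allowed.

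Let $N_n$ be the number of $q$-steps made by time $n$, and let $Y_k$ be the value of $\pi X$ after $k$ such steps. In every environment $Y$ is a $q$-walk. Given the past, the wait for the next $q$-step has mean at most $1/\delta$. So for non-negative functions $F_k$,
$$\mathbf E_x\sum_nF_{N_n}(Y_0,\dots,Y_{N_n})\le\delta^{-1}\sum_k\mathbf E_xF_k(Y_0,\dots,Y_k).\tag{2}$$

For $t\ge1$ define
$$\theta=\theta_t=\frac t{t+1},\qquad R_t=(t^{-1}+I-P)^{-1}=\sum_{n\ge0}\theta^{n+1}P^n,\qquad K_t=R_t/t .$$
Then $K_t$ is a Markov kernel, and $R_t(z,z)\le g/\delta$ by (2). The Markov property gives
$$R_t(x,z)=\mathbf E_x[\theta^{\tau_z}]\,R_t(z,z),\qquad \frac1{R_t(z,z)}=\frac1\theta-\sum_{x}\omega_{\xi_z}(x)\,\mathbf E_{z+x}[\theta^{\tau_z}].\tag{3}$$
The expectations in (3) do not depend on $\xi_z$. Since every $\omega_\zeta$ dominates $\delta q$, changing $\xi_z$ alters the last sum by at most $\varepsilon$. This proves:

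**Lemma 4.** *Changing $\xi_z$ multiplies $R_t(x,z)$ by a factor between $(1+\varepsilon g/\delta)^{-1}$ and $1+\varepsilon g/\delta$.*

We identify a function $F$ of the environment with the stationary field $F(z)$ obtained by shifting the environment. A function $f$ on $\Xi$ gives the field $f(\xi_z)$. Define a probability measure on environments by
$$Q_t(F)=\mathbb E[K_tF(0)]=\mathbb E\Big[F(0)\sum_xK_t(x,0)\Big].$$
The expected first coordinate of $X_n$ is $\sum_{k<n}\mathbb E P^kh(0)$. So, whenever the velocity is deterministic, Abel summation gives
$$v(\mu)=\lim_{t\to\infty}Q_t(h).\tag{4}$$

## 3. Proof of Theorem 1

By the local limit theorem, $B<\infty$ forces $q$ to have non-zero mean or to span at least five dimensions. Thus the velocity is deterministic by [HS, Theorem 1.1], and (4) applies. Since $B\ge1$, we have $\delta\ge3/4$.

For $w\ge0$ on $\mathbb Z^{d_1}$ put $\check w(y)=w(-y)$ and $\langle w\rangle=\sum_yG(y)\check w(y)$. Then $\langle G\rangle\le B$ and $\langle G*(G\check w)\rangle\le B\langle w\rangle$. Iterating from $0$ therefore produces a solution of
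$$w=\delta^{-1}\big(\Omega G+2\varepsilon\,G*(G\check w)\big),\qquad S:=\langle w\rangle\le\frac{B\Omega}{\delta-2\varepsilon B}\le4B\Omega.\tag{5}$$
This $w$ is the convolution of $G$ with a finite non-negative measure, so $q*w\le w$.

For finite $\Lambda\subset\mathbb Z^d$ let $W_\Lambda(x)=\sum_{y\in\pi\Lambda}w(y-\pi x)$. Steps in $\mathcal E$ leave $W_\Lambda$ unchanged, and a $q$-step does not increase its mean. Hence
$$\sum_x|\omega_{\zeta'}(x)-\omega_\zeta(x)|\,W_\Lambda(z+x)\le|\omega_{\zeta'}-\omega_\zeta|\;W_\Lambda(z).\tag{6}$$
Put $W_n=\sum_{j\le N_n}w(Y_j-Y_{N_n})$. It dominates $W_{\{X_0,\dots,X_n\}}(X_n)$. Fix $t$ and let $\chi=R_th$.

**Lemma 5.** *Let $\hat\chi$ be $\chi$ computed after replacing $\xi$ on a finite set $\Lambda$ by prescribed values in $\operatorname{supp}\mu$. Then $|\mathbb E\hat\chi(x)-\mathbb E\chi(0)|\le W_\Lambda(x)$.*

*Proof.* We prove the bound for $\chi^{(N)}=\sum_{n<N}\theta^{n+1}P^nh$ by induction on $N$, simultaneously for all $\Lambda$ and all prescribed values, and then let $N\to\infty$. The case $N=0$ is trivial. From $\chi^{(N)}=\theta(h+P\chi^{(N-1)})$ we get
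$$\hat\chi^{(N)}-\chi^{(N)}=\sum_{n<N}\theta^{n+1}\hat P^n\big[\hat h-h+(\hat P-P)\chi^{(N-1-n)}\big].$$
The bracket vanishes outside $\Lambda$.

Expand $\hat P^n$ as a sum over paths $x_0,\dots,x_n$. For each path, condition on $\xi$ at its sites. This fixes the weight of the path and the signed measure $(\hat P-P)(x_n,\cdot)$, which annihilates constants and has norm at most $2\varepsilon$. By the induction hypothesis and (6), the conditional mean of the bracket has modulus at most $\Omega+2\varepsilon W_n$. By (2), the total is at most
$$\delta^{-1}\sum_{y\in\pi\Lambda}\sum_k\mathbf E_x\Big[1_{Y_k=y}\Big(\Omega+2\varepsilon\sum_{j\le k}w(Y_j-Y_k)\Big)\Big].$$
This equals $W_\Lambda(x)$ by (5). ∎

Now let $(\xi_z,\xi'_z)$ be i.i.d. copies of $(\zeta,\zeta')$, and use primes for objects built from $\xi'$. The resolvent identity gives
$$Q'_t(h)-Q_t(h)=\mathbb E\,K'_t(h'-h)(0)+\mathbb E\,K_t'(P'-P)\chi(0).\tag{7}$$

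In the first term, use Lemma 4 to compare $K_t'(0,z)$ with its conditional mean given the pairs at sites other than $z$. Since $\sum_zK'_t(0,z)=1$, this term differs from $D$ by at most $2\varepsilon g\,\mathbb E|h(\zeta')-h(\zeta)|$.

In the second term, expand into paths and condition on the pairs along each path. Write $Z_z=|\omega_{\xi'_z}-\omega_{\xi_z}|$. By Lemma 5 and (6), the modulus of this term is at most
$$t^{-1}\,\mathbb E\,\mathbf E'_0\sum_n\theta^{n+1}Z_{X_n}W_n.\tag{8}$$

Group the times $n$ according to the first time $i$ at which the site $X_n$ is visited. On a return to $X_i$, the terms of $W_n$ with $j\le N_i$ sum to $W_i$. So, given the environments and the path up to time $i$, (2) bounds the mean of $\sum_{n\ge i}1_{X_n=X_i}W_n$ by
$$\delta^{-1}\Big(gW_i+\sum_yG(-y)G(y)\check w(y)\Big)\le\frac g\delta\,(W_i+S).$$

The pair at a newly visited site is independent of the path so far. Also, by (2) and $N_i\le i$,
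$$\sum_i\theta^{i+1}\mathbf E_0'W_i\le tS/\delta.$$
Hence (8) is at most $2g\delta^{-2}S\,\mathbb EZ_0\le15gB\Omega\,\mathbb EZ_0$. Letting $t\to\infty$ proves (1).

In (M) we have $\Omega\le2\varepsilon$ and $\mathbb EZ_0\le2D$, which gives $\mathrm{Err}\le62gB\varepsilon D$.

In (F), disjointness of the supports and $\rho>0$ imply $h(\nu_1)\le0\le h(\nu_2)$. Indeed, either one of the two kernels charges neither of $\pm e_1$, or each charges exactly one of them. Thus $\Omega\le\rho$. Couple the laws so that their only disagreement is a change from $\nu_1$ to $\nu_2$, which has probability $\kappa(\beta'-\beta)$. Then $\mathbb E|h(\zeta')-h(\zeta)|=D$ and $\Omega\,\mathbb EZ_0\le2\gamma D\le2\varepsilon D$, and the same bound follows. ∎

## 4. A subdiffusive bound on the corrector

In Sections 4 and 5, $q$ is as in Theorem 2 and $\varepsilon\le1/2$. Constants $C$ depend only on $q$ and $d_0$. **The scales $\ell,r,s,t,T$ range over $\{1,2,4,\dots\}$.** Fix
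$$\eta=10^{-3},\qquad p=d/\eta,\qquad b=\tfrac14+2\eta,\qquad b_1=\tfrac14+4\eta .$$
The norms $\|\cdot\|_p$ refer to $\mathbb E$.

### Kernel estimates

We have
$$\sup_y\sum_{k\ge n}q^{*k}(y)\le C(1+n)^{-1/2}.\tag{9}$$
If the affine span of the support has dimension at least three, this follows from the standard bound $q^{*k}\le Ck^{-3/2}$. Otherwise the affine span is a plane not containing $0$. In that case $q^{*k}\le C/k$, and each $y$ is charged for at most one $k$.

Put $G_t=\sum_k\theta_t^kq^{*k}$. From (2) and (9),
$$\sum_{z:\pi z=y}R_t(x,z)\le2G_t(y-\pi x),\qquad \sum_yG_t(y)^2+\sup\,(G_t*G_t)\le C\sqrt t.\tag{10}$$

In every environment, $\sum_{j\ge n}P^j(x,z)\le C(1+n)^{-1/2}$. Indeed, visits made after at least $n/4$ $q$-steps are controlled by (2) and (9). The event $N_n<n/4$ has exponentially small probability, and on it the conditional mean number of later visits is at most $2g$. Consequently,
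$$R_t(x,z)^2\le C\sum_n\theta_t^n(1+n)^{-1/2}P^n(x,z)\le C\sum_{s\le t}s^{1/2}K_s(x,z).\tag{11}$$
For the last inequality, compare the coefficient of $P^n$ with the term $s\asymp\min(n+1,t)$.

Only $C(1+n)^d$ sites can be reached in $n$ steps. Jensen's inequality therefore gives, for any stationary field,
$$\|P^nF\|_p\le C(1+n)^\eta\|F\|_p,\quad \|K_sF\|_p\le Cs^\eta\|F\|_p,\quad \|K_sF\|_{p/2}\le Cs^{2\eta}\|F\|_{p/2}.\tag{12}$$

### Energy

Define
$$\Gamma F(z)=\sum_xP(z,x)(F(x)-F(z))^2,$$
$$\nabla_eF(z)=F(z+e)-\sum_yq(y)F(z+y),\qquad \Delta F(z)=\sum_{e\in\mathcal E}\xi_z(e)\nabla_eF(z).$$
Since $|\xi_z|\le1-|\xi_z|$, the Cauchy–Schwarz inequality gives
$$\sum_e\xi_z(e)(\nabla_eF(z))^2\le2\Gamma F(z),\qquad(\Delta F)^2\le2\varepsilon\,\Gamma F.\tag{13}$$
We also have the identities
$$\Gamma F=(P-I)(F^2)+2F\,(I-P)F,\qquad K_s(I-P)=(I-K_s)/s.\tag{14}$$
Together with (12), they imply
$$\|K_s\Gamma F\|_{p/2}\le Cs^{2\eta}\big(s^{-1}\|F\|_p^2+\|F\|_p\|(I-P)F\|_p\big).\tag{15}$$

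### A moment inequality

A superscript $z$ means that $\xi_z$ has been replaced by $0\in\Xi$. For bounded $F$,
$$\|F-\mathbb EF\|_p^2\le C\Big\|\sum_z(F-F^z)^2\Big\|_{p/2}.\tag{16}$$
This is an inequality of the type studied in [BBLM]. To prove it, enumerate the sites as $z_1,z_2,\dots$, and let $\mathcal F_k$ be generated by the first $k$. With $Z_k=F-F^{z_k}$, the $k$-th martingale difference of $F$ is $\mathbb E[Z_k|\mathcal F_k]-\mathbb E[Z_k|\mathcal F_{k-1}]$. Now apply Burkholder's square function inequality, conditional Jensen, and the dual Doob inequality
$$\Big\|\sum_k\mathbb E[Z_k^2|\mathcal G_k]\Big\|_{p/2}\le\frac p2\Big\|\sum_k Z_k^2\Big\|_{p/2},$$
which holds for any filtration $(\mathcal G_k)$; see [B].

### The main estimate

Call a field $H$ **$A$-regular** if $|H|\le A$ and there is $k:\mathbb Z^{d_1}\to[0,\infty)$ with $\sum k\le A$ such that, in every environment and for every $y$,
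$$\sum_{z:\pi z=y}|H(0)-H^z(0)|\le k(y).$$
A bounded function $f$ on $\Xi$ gives a $2\|f\|_\infty$-regular field. For an $A$-regular $H$ set
$$\chi_t=R_tH,\quad\phi_t=\chi_t-\mathbb E\chi_t,\quad c_t=Q_t(H),\quad\psi_1=\phi_1,\quad\psi_r=\phi_r-\phi_{r/2}\ \ (r\ge2).$$
Then
$$(I-P)\phi_t=H-c_t-\phi_t/t.\tag{17}$$
For $s<t$, subtract two copies of (17), apply $Q_s$ and use (14). This gives
$$(I-P)(\phi_t-\phi_s)=c_s-c_t+\frac{\phi_s}s-\frac{\phi_t}t,\qquad|c_s-c_t|\le\frac2s\big(|Q_s\phi_s|+|Q_s\phi_t|\big).\tag{18}$$

**Proposition 6.** *If $\varepsilon\le\varepsilon_0(q,d_0)$, then $\|\phi_t\|_p\le CAt^b$ for every law $\mu$, every $A$-regular $H$ and every $t$.*

*Proof.* The operator $P-P^z$ vanishes outside row $z$, where it acts as $\Delta$. Hence
$$\chi_t-\chi_t^z=R_t(H-H^z)+R_t^z(\cdot,z)\,\Delta(R_tH^z)(z).$$
By (10) and regularity,
$$\sup_xR_t|H-H^z|(x)\le CA,\qquad\sum_{z:\pi z=y}R_t|H-H^z|(0)\le2(G_t*k)(y).$$
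The first bound shows that $|\Delta(R_tH^z)(z)|\le|\Delta\chi_t(z)|+CA$. The second, with Young's inequality, gives
$$\sum_z\big(R_t|H-H^z|(0)\big)^2\le CA^2\sqrt t.$$
Using Lemma 4, (10), (11) and (13) in (16), we obtain
$$\|\phi_t\|_p^2\le CA^2\sqrt t+C\varepsilon\sum_{s\le t}s^{1/2}\|K_s\Gamma\phi_t\|_{p/2}.\tag{19}$$

Fix $T$, and let $M$ be the larger of $A$ and $\max_{r\le T}r^{-b}\|\phi_r\|_p$. It is finite because $|\chi_r|\le Ar$. For $s<t\le T$, (18) and (12) give
$$\|(I-P)(\phi_t-\phi_s)\|_p\le CMs^{\eta-1}t^b.$$
So (15) yields, for $r\le s\le t\le T$,
$$\|K_s\Gamma\psi_r\|_{p/2}\le CM^2s^{3\eta}r^{2b-1},\qquad\|K_s\Gamma(\phi_t-\phi_s)\|_{p/2}\le CM^2s^{3\eta-1}t^{2b}.$$
For $r=1$, the first bound follows directly from $|\chi_1|\le A$.

The map $F\mapsto\|K_s\Gamma F\|_{p/2}^{1/2}$ is a seminorm, and $\phi_t=\sum_{r\le s}\psi_r+(\phi_t-\phi_s)$. Since $b<1/2$, it follows that
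$$\|K_s\Gamma\phi_t\|_{p/2}\le CM^2s^{3\eta}(1+t^{2b}/s).$$
Insert this in (19). Because $3\eta<1/2$ and $1/2+3\eta\le2b$, we get
$$\|\phi_t\|_p^2\le C(A^2+\varepsilon M^2)t^{2b}\qquad(t\le T).$$
Thus $M^2\le CA^2+C\varepsilon M^2$, with $C$ independent of $T$. Choose $\varepsilon_0$ so that $C\varepsilon_0\le1/2$. ∎

From now on $\varepsilon\le\varepsilon_0$.

### Proof of Theorem 2(a)

Let $H$ be a coordinate of the local drift $\sum_xx\,\omega_{\xi_0}(x)$. By (18), (12) and Proposition 6, $|c_{2t}-c_t|\le Ct^{\eta+b-1}$. So $c_t$ converges, uniformly in $\mu$, to a limit $c$. Each $c_t$ is weakly continuous in $\mu$, since $K_tH(0)$ is continuous on the compact space $\Xi^{\mathbb Z^d}$. Hence $c$ is continuous too.

Given $n$, choose $t\in(n^{1/4}/2,n^{1/4}]$. By (17), $\sum_{j<n}(H(X_j)-c_t)$ is the sum of a martingale with increments $O(t)$, a boundary term $O(t)$, and $t^{-1}\sum_{j<n}\phi_t(X_j)$. By Burkholder's inequality, (12) and Proposition 6, its $L^p$ norm under the averaged law is at most
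$$C\big(t\sqrt n+n^{1+\eta}t^{b-1}\big)\le Cn^{5/6}.$$
Since $p>6$, the Borel–Cantelli lemma gives $n^{-1}\sum_{j<n}H(X_j)\to c$ almost surely. Finally, $X_n$ differs from the sum of the local drifts by a martingale with bounded increments. ∎

## 5. Monotonicity in three dimensions

We first transfer Proposition 6 to the measures $Q_T$. We then prove an energy bound proportional to the mean of the observable. That proportionality is what permits arbitrarily rare left or right steps in Theorem 2(b).

### Change of measure

Write $[F]=\sup_TQ_T(F^2)^{1/2}$.

**Lemma 7.** *If $H$ is $A$-regular and $H(0)$ depends only on sites within distance $C\ell$ of $0$, then*
$$[\phi_r]+[\psi_r]+r\,[(I-P)\psi_r]\le CA\ell^\eta r^{b_1}.$$

*Proof.* Suppose $F\ge0$ depends only on sites in a finite set $\Lambda\ni0$. We have $R_T(0,z)\le2g\,\mathbf E_0\theta^{\tau_{z+\Lambda}}$, and the right side is independent of $F(z)$. Also $\sum_z\theta^{\tau_{z+\Lambda}}\le|\Lambda|(T+1)$. Therefore
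$$Q_T(F)\le C|\Lambda|\,\mathbb EF.\tag{20}$$

Truncating the series for $\chi_r$ at $n=r^2$ changes it by at most $CA$. The truncated function depends on at most $C(r^2+\ell)^d$ sites. Apply (20) to the $p$-th absolute power of the centred truncation. Proposition 6 then gives
$$[\phi_r]\le CA(r^2+\ell)^\eta r^b\le CA\ell^\eta r^{b_1}.$$
The other two bounds follow from the definition of $\psi_r$ and (18). For $r=1$ they are immediate. ∎

For the next two results, fix $T$ and put $Q=Q_T$. Let $f:\Xi\to[-1,1]$ be measurable. From now on $\chi=R_Tf$, and the fields $\phi_r,\psi_r$ belong to $H=f$.

**Lemma 8.** *Let $V$ be $C\sqrt\ell$-regular, with $|V|\le C\ell^{-1/2}$. Suppose $V(0)$ depends only on sites within distance $C\ell$ of $0$. Then, for $r\le T$,*
$$|\mathrm{Cov}_Q(V,\psi_r)|\le C(\ell r)^{-1/25}.$$

*Proof.* Put $\psi=\psi_r-Q\psi_r$. We claim that, for every $s$,
$$|Q(V\psi)|\le Cr^{b_1}\big(\ell^{1/2+\eta}s^{b_1-1}+\ell^{-1/2}(s/r)^{1/2}\big).\tag{21}$$
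For $s\ge r$ this follows from $|V|\le C\ell^{-1/2}$ and Lemma 7.

Suppose $s\le r/2$. The resolvent identity reads $K_TK_s=(TK_T-sK_s)/(T-s)$. Hence
$$Q(K_s|F|)\le2Q|F|,\qquad|Q(K_sF)-QF|\le\frac{2s}T\big(Q|F|+Q_s|F|\big).\tag{22}$$
Decompose
$$Q(V\psi)=Q(\psi K_sV)+Q\big((I-K_s)(V\psi)\big)+Q\big(K_s(V\psi)-\psi K_sV\big).$$

Since $Q\psi=0$, we may centre $K_sV$ in the first term. Lemma 7, applied to both $f$ and $V$, bounds this term by $Cr^{b_1}\ell^{1/2+\eta}s^{b_1-1}$.

By (22), the second term has modulus at most $C(s/T)\ell^{-1/2}r^{b_1}$.

The third term has modulus at most $C\ell^{-1/2}\sqrt J$, where
$$J=Q\Big(\sum_zK_s(0,z)(\psi(z)-\psi(0))^2\Big)=Q\big((K_s-I)(\psi^2)\big)+2s\,Q\big(\psi\,K_s(I-P)\psi\big).$$
By (22), Cauchy–Schwarz and Lemma 7, $J\le Csr^{2b_1-1}$. This proves (21).

Now choose $s\asymp\ell^{4/5}r^{2/5}$. The two terms in (21) become $C\ell^{-0.0958}r^{-0.0444}$ and $C\ell^{-0.1}r^{-0.046}$. ∎

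### The energy bound

**Proposition 9.** *Uniformly in $T$ and $\mu$, we have $\sigma^2:=Q(\Gamma\chi)\le C\,\mathbb E|f|$.*

*Proof.* By (14) and (17),
$$\sigma^2=2\,\mathrm{Cov}_Q(f,\chi)-T^{-1}\big(Q(\phi_T^2)+\mathbb E\phi_T^2\big)\le2\,\mathrm{Cov}_Q(f,\chi).\tag{23}$$
Let $\bar f$ be the conditional $Q$-mean of $f(\xi_0)$ given all the other sites. We treat $f-\bar f$ and $\bar f$ separately.

*The part $f-\bar f$.* Recall that $\chi^0$ is computed with $\xi_0$ replaced by $0$. The resolvent identity gives
$$\chi-\chi^0=R_T^0(\cdot,0)\big(f(\xi_0)-f(0)+\Delta\chi(0)\big),$$
where $f(0)$ is the value of $f$ at $0\in\Xi$. So
$$\sup_x|\chi(x)-\chi^0(x)|\le C\big(1+|\Delta\chi(0)|\big).\tag{24}$$
By Lemma 4, the conditional $Q$-law of $\xi_0$ given the other sites has a $\mu$-density between $1/C$ and $C$. Thus $Q|f-\bar f|$ and $Q((f-\bar f)^2)$ are both at most $C\mathbb E|f|$. Since $\chi^0$ does not depend on $\xi_0$, (24) and (13) give
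$$|\mathrm{Cov}_Q(f-\bar f,\chi)|=\big|Q\big((f-\bar f)(\chi-\chi^0)\big)\big|\le C\,\mathbb E|f|+C\sigma\sqrt{\mathbb E|f|}.\tag{25}$$

*The part $\bar f$.* For $x\in\mathcal E\cup\operatorname{supp}q$ put
$$u(x)=\mathbf E_x[\theta_T^{\tau_0}],\qquad u_\ell(x)=\mathbf E_x[\theta_T^{\tau_0};\tau_0\le\ell].$$
By (3), $\bar f=\Phi(u)$, where
$$\Phi(u)=\frac{\int f(\zeta)L_\zeta(u)^{-1}\mu(d\zeta)}{\int L_\zeta(u)^{-1}\mu(d\zeta)},\qquad L_\zeta(u)=\theta_T^{-1}-\sum_x\omega_\zeta(x)u(x).$$
The vectors $u$ and $u_\ell\le u$ lie in the convex set on which $1/(2g)\le L_\zeta\le2$ for all $\zeta\in\Xi$. On that set, $|\Phi|$ and the Lipschitz constant of $\Phi$ are at most $C\mathbb E|f|$. The tail bound preceding (11) gives $|u-u_\ell|\le C\ell^{-1/2}$.

Next we check regularity. The vector $u_\ell$ does not depend on $\xi_0$. For $z\ne0$, only paths that visit $z$ before $0$ contribute to $u_\ell-u_\ell^z$. In every environment, $\mathbf P_x(\tau_z\le\ell)\le CR_\ell(x,z)$. So the Markov property at $\tau_z$ and (10) give
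$$\sum_{z:\pi z=y}|u_\ell(x)-u_\ell^z(x)|\le C\,G_\ell(y-\pi x)\,G_\ell(-y).$$
By (10), the sum of the right side over $y$ is at most $C\sqrt\ell$.

Set $V_1=\Phi(u_1)$ and $V_\ell=\Phi(u_\ell)-\Phi(u_{\ell/2})$ for $\ell\ge2$. Then $\bar f=\sum_\ell V_\ell$ uniformly, and each $V_\ell$ is $\mathbb E|f|$ times a field satisfying the hypotheses of Lemma 8. Since $\phi_T=\sum_{r\le T}\psi_r$, summing over the dyadic scales gives
$$|\mathrm{Cov}_Q(\bar f,\chi)|\le C\,\mathbb E|f|\sum_{\ell,r}(\ell r)^{-1/25}\le C\,\mathbb E|f|.$$

Together with (23) and (25), this yields $\sigma^2\le C\mathbb E|f|+C\sigma\sqrt{\mathbb E|f|}$. As $\sigma$ is finite, the claim follows. ∎

Write $m(e)=\mathbb E\xi_0(e)$. The conditional density bound, (24) and (13) give
$$m(e)\,Q\big((\nabla_e\chi^0(0))^2\big)\le C\,Q\big(\xi_0(e)(\nabla_e\chi^0(0))^2\big)\le C\big(m(e)+\sigma^2\big).$$
After rescaling $f$, Proposition 9 therefore shows that, for every bounded measurable $f$ and every $e$ with $m(e)>0$,
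$$Q|\nabla_e\chi^0(0)|\le C\left(\|f\|_\infty+\sqrt{\frac{\|f\|_\infty\,\mathbb E|f|}{m(e)}}\right).\tag{26}$$

### The derivative along a segment of laws

Let $(\zeta,\zeta')$ be a coupling of $\mu,\mu'$, and put $\mu_\beta=(1-\beta)\mu+\beta\mu'$. An index $\beta$ refers to this law. Define
$$\lambda_e=\mathbb E\big[\,|\zeta'(e)-\zeta(e)|+|\zeta'-\zeta|\,\zeta'(e)\big].$$
If $m_\beta(e)=0$ for some $0<\beta<1$, then $\zeta(e)=\zeta'(e)=0$ almost surely. We omit such $e$ below.

**Proposition 10.** *For bounded measurable $f$ and $0<\beta<1$,*
$$\begin{aligned}\Big|\frac{d}{d\beta}Q_T^\beta(f)-\mathbb E[f(\zeta')-f(\zeta)]\Big|\le{}& C\varepsilon\,\mathbb E|f(\zeta')-f(\zeta)|\\&+C\sum_e\lambda_e\left(\|f\|_\infty+\sqrt{\frac{\|f\|_\infty\,\mathbb E_\beta|f|}{m_\beta(e)}}\right).\end{aligned}\tag{27}$$

*Proof.* Take $(\zeta,\zeta')$ independent of the environment. A superscript $z,\zeta$ means that $\xi_z$ is replaced by $\zeta$.

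The function $P^nf(0)$ is bounded and depends on $O(1+n^d)$ sites. We may therefore differentiate the series for $\mathbb E_\beta\chi(0)$ term by term:
$$\frac d{d\beta}Q^\beta_T(f)=\frac1T\sum_z\mathbb E_\beta\big[\chi^{z,\zeta'}(0)-\chi^{z,\zeta}(0)\big].$$
By the resolvent identity, the right side equals
$$\sum_z\mathbb E_\beta\Big[K_T^{z,\zeta}(0,z)\Big(f(\zeta')-f(\zeta)+\sum_e(\zeta'(e)-\zeta(e))\nabla_e\chi^{z,\zeta'}(z)\Big)\Big].$$

By Lemma 4, $K_T^{z,\zeta}(0,z)=(1+O(\varepsilon))K_T(0,z)$. The part involving $f(\zeta')-f(\zeta)$ thus gives the main term and the first error term.

For the remaining part, use
$$\chi^{z,\zeta'}-\chi^z=R_T^{z,\zeta'}(\cdot,z)\Big(f(\zeta')-f(0)+\sum_{e'}\zeta'(e')\nabla_{e'}\chi^z(z)\Big).$$
This implies
$$|\nabla_e\chi^{z,\zeta'}(z)|\le|\nabla_e\chi^z(z)|+C\|f\|_\infty+C\sum_{e'}\zeta'(e')|\nabla_{e'}\chi^z(z)|.$$
Neither $K_T(0,z)$ nor $\chi^z$ depends on $(\zeta,\zeta')$, and
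$$\sum_z\mathbb E_\beta\big[K_T(0,z)|\nabla_e\chi^z(z)|\big]=Q_T^\beta|\nabla_e\chi^0(0)|.$$
Now apply (26). ∎

### Proof of Theorem 2(b)–(d)

In each case we bound the right side of (27), integrate in $\beta$, and let $T\to\infty$ using (4). The left side of (27) is the same for every $f$ that equals $h$ plus a constant on the supports of $\mu$ and $\mu'$. We may therefore choose the constant separately for each $\beta$, and set $f=0$ off those supports.

**(b)** Couple the values $\zeta(e_1),\zeta'(e_1)$ monotonically. Take the coordinates other than $\pm e_1$ to be equal in $\zeta$ and $\zeta'$, and independent of this coupling. Then $\mathbb E|\zeta'-\zeta|=D$ and $\lambda_{\pm e_1}\le2D$, while $\lambda_e=D\,m_\beta(e)$ for the other $e$.

On the supports, $h(\zeta)=2\zeta(e_1)-\kappa_0=\kappa_0-2\zeta(-e_1)$. Take $f(\zeta)=2\zeta(e_1)$ if $m_\beta(e_1)\le m_\beta(-e_1)$, and $f(\zeta)=-2\zeta(-e_1)$ otherwise. Then
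$$\|f\|_\infty\le2\varepsilon,\qquad \mathbb E_\beta|f|=2\min\{m_\beta(e_1),m_\beta(-e_1)\}.$$
The terms $e=\pm e_1$ in (27) are at most $C\sqrt\varepsilon D$, and all other terms are at most $C\varepsilon D$. Decrease $\varepsilon_0$ so that $C\sqrt{\varepsilon_0}\le1/2$.

**(c)** Take $f=h$, and use $\|h\|_\infty\le\varepsilon$, $m_\beta(e)\ge\lambda$ and $\sum_e\lambda_e\le2\mathbb E|\zeta'-\zeta|$.

**(d)** The family is the segment from $\mu_0$ to $\mu_1$. Couple these two laws by changing $\nu_1$ to $\nu_2$ and nothing else. Put $\beta_*=\min(\beta,1-\beta)$. Then:

- For $e\in\operatorname{supp}\nu_i$, we have $\lambda_e\le2\kappa\nu_i(e)$ and $m_\beta(e)\ge\kappa\beta_*\nu_i(e)$.
- For the other $e\in\mathcal V$, we have $\lambda_e=0$.
- For $e\notin\mathcal V$, we have $\lambda_e=2\gamma\kappa\,m_\beta(e)$.

As in Section 3, $h(\nu_1)\le0\le h(\nu_2)$. So with $f=h$ on the supports, $\|f\|_\infty\le\rho$ and $\mathbb E_\beta|f|\le\kappa\rho$. The right side of (27) is then at most $C\kappa\rho\sqrt{\varepsilon/\beta_*}$.

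If $\kappa=1$, take instead $f=h-h(\nu_1)$ for $\beta\le1/2$, and $f=h-h(\nu_2)$ for $\beta>1/2$. Then $\|f\|_\infty=\rho$ and $\mathbb E_\beta|f|=\rho\beta_*$, and the bound improves to $C\rho\sqrt\varepsilon$. ∎

## 6. Proof of Theorem 3

Let $\varepsilon\ge1/2$, $\kappa_0=\varepsilon/2\ge1/4$ and $a=10^{-4}$. Take
$$\zeta=\kappa_0\big(\mathsf p\,1_{e_1}+(1-\mathsf p)\,1_{-e_1}+1_U\big),$$
where $\mathsf p$ and $U$ are independent. The direction $U$ equals $e_3$ with probability $1-a$, and each of $\pm e_2$ with probability $a/2$. Under both laws, $\mathsf p=0$ with probability $a$. Otherwise $\mathsf p=3/4$ under $\mu$ and $\mathsf p=1$ under $\mu'$. This pair satisfies (I).

Let $\tau$ be the number of steps up to and including the first $e_3$-step. Let $N$ be the number of sites visited before time $\tau$. Write $E$ for expectation under the averaged law. At each new site the next step is $e_3$ with probability $\kappa_0(1-a)\ge1/5$. So under both laws,
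$$EN\le5,\qquad E\tau\le5g/\delta<\infty .$$
The third coordinate never decreases, so each $e_3$-step enters an unexplored environment. The pieces of the path between these steps are therefore i.i.d., and
$$v=\frac{E[X_\tau\cdot e_1]}{E\tau}.$$

**The law $\mu'$ is slow.** Consider the square $\{0,e_1,e_2,e_1+e_2\}$. With a probability $c>0$ independent of $\varepsilon$, its left column has $\mathsf p=1$, its right column has $\mathsf p=0$, its bottom row has $U=e_2$, and its top row has $U=-e_2$. The walk can then leave the square only by a $q$-step. Hence $E\tau\ge c/\delta$. Since $|X_\tau\cdot e_1|\le N$, we get
$$v(\mu')\le5\delta/c .$$

**The law $\mu$ is fast.** Call $z$ bad if $\mathsf p_z=0$ or $U_z\ne e_3$. Let $k(z)$ be the least $k\ge0$ with $U_{z-ke_1}=e_3$. At every site a left step has probability at least $1/16$. So from $z$, the walk makes $k(z)$ left steps followed by an $e_3$-step with probability at least $16^{-k(z)}/4$. The mean number of visits to $z$, starting from $z$, is thus at most $4\cdot16^{k(z)}$.

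The event $\{z\text{ is bad},\ k(z)=k\}$ has probability at most $a^{\max(k,1)}$. It depends only on the segment $\{z,z-e_1,\dots,z-ke_1\}$. The quenched probability of hitting this segment before time $\tau$ does not depend on the environment in the segment. Summed over $z$ and averaged, these hitting probabilities total at most $(k+1)EN$. So the expected time spent at bad sites before $\tau$ is at most
$$20\Big(a+\sum_{k\ge1}(k+1)(16a)^k\Big)<\frac18 .$$

The local drift is $\kappa_0/2$ at sites that are not bad, and at least $-\kappa_0$ everywhere. By optional stopping and $E\tau\ge1$,
$$E[X_\tau\cdot e_1]\ge\kappa_0\Big(\frac12E\tau-\frac32\cdot\frac18\Big)\ge\frac5{64}E\tau .$$
Hence $v(\mu)\ge5/64>v(\mu')$ as soon as $\delta<c/64$. ∎
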